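\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{MainIntro}{Theorem \ref{main}}
\newtheorem*{KeyIntro}{Theorem \ref{key}}
\theoremstyle{remark}
\newtheorem{Claim}{Claim}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hy}{\mathbb H^3}
\newcommand{\SL}{\mathrm{SL}_2\C}
\newcommand{\PSL}{\mathrm{PSL}_2\C}
\newcommand{\bdry}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\vol}{vol}

\title{Cyclic surgery, Chern--Simons invariants,\\ and non-integral boundary slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper gives a short proof of a theorem of Dunfield \cite{Dun}, conjectured by Boyer and Zhang \cite{BZ}, which finds a non-integral boundary slope next to each non-trivial cyclic surgery slope of a small hyperbolic knot. The idea is to walk once around a puncture of the curve of peripheral eigenvalues, and to see what this does to the Chern--Simons invariant of one closed manifold.

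First, some terminology. Let $M$ be the exterior of a knot in a homotopy 3-sphere, with meridian $\mu$ and longitude $\lambda$. A primitive class $\gamma=p\mu+q\lambda$ in $H_1(\bdry M)$ has \emph{slope} $p/q$, and $M_\gamma$ denotes the Dehn filling along it. The slope is a \emph{cyclic surgery slope} if $\pi_1(M_\gamma)$ is cyclic, and is \emph{non-trivial} if $\gamma\ne\pm\mu$. A properly embedded orientable surface is \emph{essential} if it is $\pi_1$-injective, is not boundary parallel, and is not a sphere bounding a ball. If such a surface has a boundary curve in the class $\pm\gamma$, then $\gamma$ is a \emph{boundary class} and its slope is a \emph{boundary slope}. The knot is \emph{small} if $M$ has no closed essential surface, and \emph{hyperbolic} if the interior of $M$ is complete hyperbolic of finite volume.

\begin{MainIntro}[Dunfield]
If $r$ is a non-trivial cyclic surgery slope of a small hyperbolic knot in a homotopy sphere, then the interval $(r-1,r+1)$ contains a boundary slope which is not an integer.
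\end{MainIntro}

I also prove Dunfield's more general version, Theorem~\ref{general}, which involves neither a homotopy sphere nor smallness.

The original proof has two parts. The first is a brief application of \cite{CGLS}. It shows that in a counterexample, the eigenvalues $m$ and $b$ of the meridian and the surgery curve satisfy
\begin{equation}\label{curve}
m-1/m=C\,(b-1/b),\qquad C\ne0,\pm1,
\end{equation}
along the geometric component of the character variety. I keep this part, as Lemma~\ref{equation}.

The difficulty lies in the second part, which excludes (\ref{curve}). Dunfield constructs a volume for representations of a cusped manifold, and uses Hodgson's variation formula to show that it is determined by peripheral data. With volume rigidity, this shows that the geometric component is birational to its peripheral image. He then normalizes an action on a tree so as to produce an essential surface with two boundary components, and contradicts the root of unity theorem of \cite{CCGLS}. The later refinement in \cite{IMS} quotes this part of his argument.

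Here there are no cusped volumes, no birationality theorem, no count of boundary components and no root of unity theorem. They are replaced by a direct proof of the following statement, which is implicit in \cite[Lemma 4.5]{Dun}. In it $D$ is the smooth projective curve of peripheral eigenvalues of the geometric component, and $\xi_\gamma$ is the eigenvalue of $\gamma$ (see Section~\ref{eigen}).

\begin{KeyIntro}
Let $(\alpha,\mu)$ be a basis of $H_1(\bdry M)$. If $\xi_\mu$ has a simple zero at a point of $D$ where $\xi_\alpha$ takes a value $C\in\C^*$, then $C=\pm1$.
\end{KeyIntro}

In outline, the proof is this. Start at the holonomy of a closed hyperbolic filling $N$, and continue it along a loop in $D$ which encircles the given point. The result is another representation of $\pi_1(N)$. By the residue theorem, its complex Chern--Simons invariant differs from the original one by $\pm(\log C)/\pi i$, the sign depending on the direction of travel. The imaginary part of this invariant measures volume, so for one of the two directions the volume has not gone down. By volume rigidity we are then back at the holonomy. Hence $(\log C)/\pi i$ is an integer.

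Several of the ingredients belong to others. Using volume rigidity on hyperbolic fillings is Dunfield's idea. Lemma~\ref{KK} is a form of the formula of Kirk and Klassen \cite{KK1,KK2}. The relation between periods on the eigenvalue curve, roots of unity and Chern--Simons invariants is also familiar \cite{CCGLS,Guk,LW,Lee}. What I have not found elsewhere is the argument just outlined, in which a single invariant of a closed manifold controls both the volume and the number $C$. Volume rigidity is still needed, so I prove it in full, by the barycenter method of Besson, Courtois and Gallot. The only results I quote are Thurston's Dehn surgery theorem, results of \cite{CS,CGLS} which the original proof also quotes, and two textbook properties of the Chern--Simons functional.

Section~\ref{prelim} sets up the curve $D$ and the Chern--Simons invariant. Theorems~\ref{key} and \ref{main} are proved in Sections~\ref{keysec} and \ref{mainsec}, and volume rigidity in Section~\ref{rigidsec}.

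\section{Character varieties and Chern--Simons invariants}\label{prelim}

In this section and the next, $M$ is a compact orientable 3-manifold with torus boundary, its interior is complete hyperbolic of finite volume, and $H^1(M;\Z_2)=\Z_2$. I identify $H_1(\bdry M)$ with a peripheral subgroup of $\pi_1(M)$.

\subsection{The geometric component}

By duality the map $H_1(\bdry M;\Z_2)\to H_1(M;\Z_2)$ has rank one, so it is onto. Hence there are infinitely many distinct slopes $\gamma_j$ for which $N_j=M_{\gamma_j}$ is a $\Z_2$-homology sphere. As $H^1(N_j;\Z_2)=H^2(N_j;\Z_2)=0$, every representation $\pi_1(N_j)\to\PSL$ has exactly one lift to $\SL$.

Thurston's Dehn surgery theorem \cite{Thu} says that $N_j$ is hyperbolic for large $j$, and that suitably conjugated holonomies of the $N_j$ converge, as representations of $\pi_1(M)$, to the holonomy of $M$. Let $\rho_j\colon\pi_1(N_j)\to\SL$ be their lifts. After passing to a subsequence, the $\rho_j$ converge to a lift $\rho_\infty$ of the holonomy of $M$, and lie in one irreducible component $R_0$ of $\mathrm{Hom}(\pi_1(M),\SL)$. Let $X_0$ be the variety of characters of $R_0$.

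An irreducible representation is determined up to conjugacy by its character \cite{CS}. Since $\rho_\infty$ is faithful on $\pi_1(M)$ and the $\rho_j$ are not, the characters of the $\rho_j$ differ from their limit. They therefore form an infinite subset of $X_0$.

For $\gamma\in H_1(\bdry M)$, let $f_\gamma$ be the function $(\tr\gamma)^2-4$ on $X_0$. I need three facts from \cite{CGLS}. In the last two, $\bar X_0$ is the smooth projective model of $X_0$.
\begin{itemize}
\item[(F1)] $X_0$ is a curve, and $f_\gamma$ is non-constant if $\gamma\ne0$ (Proposition 1.1.1).
\item[(F2)] If $\gamma$ is primitive and $f_\gamma$ is finite at a point of $\bar X_0$ where some $f_\delta$ has a pole, then $\gamma$ is a boundary class (Section 1.3).
\item[(F3)] Suppose $\beta$ is primitive and not a boundary class, and $\pi_1(M_\beta)$ is cyclic. Then at each zero of $f_\beta$ on $\bar X_0$, every $f_\delta$ vanishes to at least the same order (Proposition 1.1.3).
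\end{itemize}

\subsection{The curve of eigenvalues}\label{eigen}

Choose an irreducible curve $R\subset R_0$ on which the trace of some peripheral element is non-constant. The matrix entries, regarded as functions on $R$, give a representation of $\pi_1(M)$ over the field $\C(R)$. Adjoin the eigenvalues of that peripheral element, and diagonalize it. This produces a compact connected Riemann surface $Y$ and a representation
\[
P\colon\pi_1(M)\to\mathrm{SL}_2(\C(Y)),\qquad P(\gamma)=\mathrm{diag}(\xi_\gamma,\xi_\gamma^{-1})\quad\text{for all }\gamma\in H_1(\bdry M).
\]
Taking characters gives a non-constant, hence surjective, map $Y\to\bar X_0$. So (F1)--(F3) hold on $Y$ as well, where $f_\gamma=(\xi_\gamma-\xi_\gamma^{-1})^2$.

Let $D$ be the compact Riemann surface whose function field is generated by the $\xi_\gamma$. Remove from $D$ the branch values of $Y\to D$, and the images of the poles of the entries of $P$ on a finite generating set. What remains is a cofinite set $D^\circ$ with an unbranched finite covering $Y^\circ\to D^\circ$. Each $y\in Y^\circ$ gives a representation $P_y\colon\pi_1(M)\to\SL$, which depends holomorphically on $y$. These representations realize all but finitely many points of $X_0$. So I can fix $y\in Y^\circ$ and $j$ such that
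\begin{equation}\label{base}
P_y\text{ is a lift of the holonomy of the closed hyperbolic manifold }N=N_j.
\end{equation}

\subsection{Volume and Chern--Simons invariant of a representation}

In this subsection $N$ can be any closed oriented 3-manifold. The \emph{volume} of a representation $\rho$ of $\pi_1(N)$ in $\PSL$ or $\SL$ is the signed quantity $\vol(\rho)=\int_N\varphi^*\omega$, where $\varphi\colon\tilde N\to\Hy$ is a smooth equivariant map and $\omega$ is the volume form. Geodesic homotopy and Stokes' theorem show that it does not depend on $\varphi$.

For an $\mathfrak{sl}_2\C$-valued 1-form $A$ on $N$, put
\[
Q(A)=\frac1{8\pi^2}\tr\Bigl(A\wedge dA+\frac23A\wedge A\wedge A\Bigr),\qquad \cs(A)=\int_NQ(A).
\]
The two standard properties are as follows (see \cite{KK1,KK2}). First, a gauge transformation $A\mapsto g^{-1}Ag+g^{-1}dg$ changes $\cs(A)$ by an integer, which up to sign is the degree of $g\colon N\to\SL\simeq S^3$. Second, for a smooth family $A_t$,
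\begin{equation}\label{var}
\frac d{dt}\cs(A_t)=\frac1{4\pi^2}\int_N\tr\bigl(\dot A_t\wedge(dA_t+A_t\wedge A_t)\bigr).
\end{equation}

Since $\SL$ is 2-connected, a section of a principal $\SL$-bundle over a 3-manifold can be prescribed arbitrarily on a compact codimension-zero submanifold. The same holds for a family parametrized by an interval. In particular, each $\rho\colon\pi_1(N)\to\SL$ admits a smooth map $G\colon\tilde N\to\SL$ with $G(gx)=\rho(g)G(x)$. Then $A=G^{-1}dG$ descends to a flat form on $N$, meaning that $dA+A\wedge A=0$. By gauge invariance, $\cs(\rho)=\cs(A)\in\C/\Z$ depends only on the conjugacy class of $\rho$. The next lemma is well known; compare \cite{Yos}.

\begin{Lemma}\label{imag}
There is a universal real constant $\kappa\ne0$ such that $\operatorname{Im}\cs(\rho)=\kappa\vol(\rho)$.
\end{Lemma}

\begin{proof}
I omit the wedge signs. Flatness gives $Q(A)=-\tr A^3/24\pi^2$. Write $A=a+\phi$, with $a$ skew-Hermitian and $\phi$ Hermitian. The trace of the product of the three Pauli matrices is imaginary, so $i\operatorname{Im}\tr A^3=3\tr a^2\phi+\tr\phi^3$. The flatness equation splits as $da=-a^2-\phi^2$ and $d\phi=-a\phi-\phi a$, whence $d\tr a\phi=\tr a^2\phi-\tr\phi^3$. Therefore $i\operatorname{Im}\int_N\tr A^3=4\int_N\tr\phi^3$. Finally, $\phi$ is the derivative, in the frame $G$, of the equivariant map $\varphi\colon\tilde N\to\SL/\mathrm{SU}_2=\Hy$ induced by $G$. So $\tr\phi^3$ is a universal non-zero imaginary multiple of $\varphi^*\omega$.
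\end{proof}

\subsection{Variation along a path}

Orient $M$ and its fillings compatibly, fix a basis $(\alpha,\mu)$ of $H_1(\bdry M)$, and let $J=\mathrm{diag}(2\pi i,-2\pi i)$.

\begin{Lemma}\label{KK}
Let $\sigma_t\colon\pi_1(M)\to\SL$, for $t\in[0,1]$, be a smooth path of representations with
\[
\sigma_t(\alpha)=e^{w(t)J},\qquad\sigma_t(\mu)=e^{u(t)J},
\]
where $w$ and $u$ are smooth, $w(1)=w(0)$, and $k=u(1)-u(0)$ is an integer. If $\sigma_0$ factors through $\pi_1(N)$ for a Dehn filling $N$, then so does $\sigma_1$, and on $N$ we have
\[
\cs(\sigma_1)-\cs(\sigma_0)\equiv2\varepsilon\int w\,du\pmod\Z.
\]
The sign $\varepsilon=\pm1$ depends only on the basis and the orientation.
\end{Lemma}

\begin{proof}
The first assertion holds because $\sigma_0$ and $\sigma_1$ agree on the peripheral subgroup. For the second, I compute in the filling $M_\alpha$ and then transfer the answer to $N$.

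Let $\theta_1,\theta_2\in\R/\Z$ be coordinates on $\bdry M$ running along $\alpha$ and $\mu$. Choose a smooth family of $\sigma_t$-equivariant maps $G_t\colon\tilde M\to\SL$ which equal $e^{(w\theta_1+u\theta_2)J}$ on a fixed lift of a collar of $\bdry M$. The forms $A_t=G_t^{-1}dG_t$ are flat on $M$, and equal $(w\,d\theta_1+u\,d\theta_2)J$ on the collar. Extend them over the solid torus $W$ of $M_\alpha$ by
\[
A_t=(\chi w\,d\theta_1+u\,d\theta_2)J,
\]
where $\chi$ is a function of the radius which is $0$ near the core and $1$ near $\bdry W$. The curvature of $A_t$ is supported in $W$, where it is $wJ\,d\chi\wedge d\theta_1$. As $\tr J^2=-8\pi^2$, formula (\ref{var}) gives
\[
\frac d{dt}\cs(A_t)=-2w\dot u\int_Wd\theta_2\wedge d\chi\wedge d\theta_1=2\varepsilon w\dot u.
\]

Now choose $g\colon M_\alpha\to\SL$ equal to $e^{-k\theta_2J}$ on $W$ and the collar, and let $A'$ be the gauge transform of $A_1$ by $g$. Then $A'=A_0$ on $W$ and the collar, so
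\[
\int_M\bigl(Q(A')-Q(A_0)\bigr)=\cs(A')-\cs(A_0)\equiv2\varepsilon\int w\,du\pmod\Z.
\]
On $M$, the form $A'$ is flat with holonomy conjugate to $\sigma_1$. Since $\sigma_0$ factors through $\pi_1(N)$, the form $A_0|_M$ has a flat extension over the solid torus of $N$. The same extension serves for $A'|_M$. Its contribution cancels from $\cs(\sigma_1)-\cs(\sigma_0)$, which is therefore the left-hand side above.
\end{proof}

\section{Eigenvalues at ideal points}\label{keysec}

\begin{Theorem}\label{key}
Let $(\alpha,\mu)$ be a basis of $H_1(\bdry M)$. If $\xi_\mu$ has a simple zero at a point of $D$ where $\xi_\alpha$ takes a value $C\in\C^*$, then $C=\pm1$.
\end{Theorem}

\begin{proof}
Call the point $o$, and take $y$ and $N$ from (\ref{base}). Orient $N$ so that $\vol(P_y)=\vol(N)$. Let $\ell$ be a smooth loop in $D^\circ$ which starts at the image of $y$, follows a path to a point near $o$, goes once around a small circle centered at $o$, and returns along the same path. Along $\ell$ choose continuous branches
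\[
w=\frac{\log\xi_\alpha}{2\pi i},\qquad u=\frac{\log\xi_\mu}{2\pi i}.
\]
Since $C\in\C^*$, the branch $w$ is holomorphic on the disc bounded by the circle. So $w$ returns to its initial value, and the two passages along the path cancel in $\int_\ell w\,du$. Since the zero of $\xi_\mu$ is simple, $u$ changes by $\pm1$, and the residue theorem gives
\[
\int_\ell w\,du=\pm w(o),\qquad\text{where }e^{2\pi iw(o)}=C.
\]
Here the sign is that of the direction in which the circle is traversed.

Lift $\ell$ to a path in $Y^\circ$ from $y$ to some point $y'$. By Lemma~\ref{KK}, $P_{y'}$ is a representation of $\pi_1(N)$, and
\begin{equation}\label{jump}
\cs(P_{y'})-\cs(P_y)\equiv\pm2w(o)\pmod\Z.
\end{equation}
We are free to choose the sign, by choosing the direction of $\ell$. By Lemma~\ref{imag}, one of the two choices gives $\vol(P_{y'})\ge\vol(P_y)=\vol(N)$. For this choice, volume rigidity (Theorem~\ref{rigid}) shows that $P_{y'}$ and $P_y$ are conjugate in $\PSL$. Lifts are unique on $N$, so they are conjugate in $\SL$. The left side of (\ref{jump}) is thus zero. Hence $2w(o)\in\Z$ and $C=\pm1$.
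\end{proof}

\section{Cyclic surgeries and non-integral boundary slopes}\label{mainsec}

\begin{Theorem}[Dunfield]\label{main}
If $r$ is a non-trivial cyclic surgery slope of a small hyperbolic knot in a homotopy sphere, then the interval $(r-1,r+1)$ contains a boundary slope which is not an integer.
\end{Theorem}

As in \cite{Dun}, this is a consequence of a more general statement.

\begin{Theorem}[Dunfield]\label{general}
Let $M$ be an orientable finite-volume hyperbolic 3-manifold with one cusp and $H^1(M;\Z_2)=\Z_2$. If $(\mu,\beta)$ is a basis of $H_1(\bdry M)$ and $\pi_1(M_\beta)$ is cyclic, then there is a boundary class $p\mu+q\beta$ with $|p|<|q|$.
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
The Cyclic Surgery Theorem \cite{CGLS} says that two cyclic slopes on a hyperbolic knot exterior have intersection number at most one. So $r$ is an integer, and $\beta=r\mu+\lambda$ forms a basis with $\mu$. Theorem~\ref{general} gives a boundary slope $r+p/q$ with $|p/q|<1$. It remains to see that $p\ne0$, that is, that $\beta$ is not a boundary class.

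If it were, then by \cite[Theorem 2.0.3]{CGLS} one of the following would hold: $M_\beta$ is Haken; $M_\beta$ is a connected sum of two lens spaces; $M$ contains a closed essential surface; or $M$ fibers over the circle with planar fiber. The first two are impossible because $\pi_1(M_\beta)$ is cyclic, and the third because the knot is small. In the fourth, the fiber would be a planar Seifert surface, hence a disc, and the knot would not be hyperbolic.
\end{proof}

To prove Theorem~\ref{general}, put $m=\xi_\mu$ and $b=\xi_\beta$. The following lemma and its proof are essentially those of \cite[Section 4]{Dun}.

\begin{Lemma}\label{equation}
If Theorem~\ref{general} fails for $M$, then $m-1/m=C(b-1/b)$ for a constant $C\ne0,\pm1$.
\end{Lemma}

\begin{proof}
I will show that $h=(m-1/m)/(b-1/b)$ has no poles on $Y$. Note that $h^2=f_\mu/f_\beta$. Let $k$ and $l$ be the orders of $m$ and $b$ at a given point.

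If $k=0$, then $f_\mu$ is finite there, so a pole of $h$ would be a zero of $f_\beta$. By assumption $\beta$ is not a boundary class, so (F3) rules this out.

If $k\ne0$, then $f_\mu$ has a pole. Let $\gamma=p\mu+q\beta$ be primitive with $pk+ql=0$. Then $\xi_\gamma=m^pb^q$ has order zero, so $\gamma$ is a boundary class by (F2). By assumption $|p|\ge|q|$, and hence $|l|\ge|k|$. The order of $h$ is $|l|-|k|\ge0$.

Thus $h$ is a constant $C$, and $C\ne0$ by (F1). If $C=\pm1$, the equation becomes $(m-Cb)(mb+C)=0$. Then $f_{\mu-\beta}$ or $f_{\mu+\beta}$ vanishes identically, contrary to (F1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Suppose the theorem fails. The non-constant function $m$ has a zero $o\in D$. By Lemma~\ref{equation}, $b$ has a zero or a pole at $o$. Replacing $\beta$ by $-\beta$ replaces $b$ by $1/b$ and $C$ by $-C$, so we may assume that $b(o)=0$. The equation of the lemma reads
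\[
b\,(1-m^2)=Cm\,(1-b^2).
\]
By the implicit function theorem, $b$ is a holomorphic function of $m$ near $o$. As $m$ and $b$ generate the function field of $D$, the zero of $m$ at $o$ is therefore simple. For $\alpha=\beta-\mu$, the function
\[
\xi_\alpha=\frac bm=C\,\frac{1-b^2}{1-m^2}
\]
takes the value $C$ at $o$. Theorem~\ref{key} gives $C=\pm1$, a contradiction.
\end{proof}

\section{Volume rigidity by barycenters}\label{rigidsec}

The next theorem is due to Gromov, Thurston and Goldman \cite{Thu,Gol}. The proof below is the argument of Besson, Courtois and Gallot \cite{BCG1,BCG2}, specialized to dimension three, with the measure built by Patterson's method \cite{Pat}. See also \cite{FK}.

\begin{Theorem}\label{rigid}
Let $N=\Hy/\Gamma$ be a closed hyperbolic manifold, with $\Gamma\subset\PSL$, oriented by $\Hy$. If $\rho\colon\Gamma\to\PSL$ satisfies $\vol(\rho)\ge\vol(N)$, then $\rho$ is conjugate in $\PSL$ to the inclusion.
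\end{Theorem}

\begin{proof}
Let $S$ be the sphere at infinity. For $\theta\in S$, let $B_\theta$ be the Busemann function vanishing at a base point $x_0$. Its gradient is a unit vector, and its Hessian is $I-\nabla B_\theta\otimes\nabla B_\theta$. Consequently $e^{-2B_\theta}$ is harmonic. There are three steps.

\begin{Claim}\label{orbit}
The group $\rho(\Gamma)$ has no finite orbit in $S$.
\end{Claim}

\begin{Claim}\label{measure}
There is a measure $\nu$ on $S\times S$, with coordinates $(\theta,\eta)$, such that the measures $\nu_x=e^{-2B_\theta(x)}\nu$ have mass one, satisfy $\nu_{gx}=(g,\rho(g))_*\nu_x$ for $g\in\Gamma$, and vanish on each set $S\times\{\eta\}$.
\end{Claim}

\begin{Claim}\label{map}
There is a smooth $\rho$-equivariant map $\varphi\colon\Hy\to\Hy$ with $\det d\varphi\le1$, where equality holds only at points at which $d\varphi$ is an isometry.
\end{Claim}

Granting these, $\vol(N)\le\vol(\rho)=\int_N\det d\varphi$ forces $\det d\varphi=1$ everywhere. So $\varphi$ is an orientation-preserving local isometry of $\Hy$, and hence an element of $\PSL$. It conjugates the inclusion to $\rho$.

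\medskip\noindent\emph{Proof of Claim~\ref{orbit}.}
Otherwise a finite-index subgroup of $\rho(\Gamma)$ fixes a point of $S$, which we take to be $\infty$ in the upper half space. The form $z^{-2}dx\wedge dy$ is invariant under the stabilizer of $\infty$, and its derivative is $-2\omega$. Stokes' theorem on the corresponding finite cover of $N$ gives $\vol(\rho)=0$, contrary to hypothesis.

\medskip\noindent\emph{Proof of Claim~\ref{measure}.}
Let $Z(s)=\sum_{g\in\Gamma}e^{-sd(x_0,gx_0)}$. Since $N$ is compact, this is comparable to $\int_0^\infty e^{-st}\sinh^2t\,dt$, uniformly for $s\in(2,3]$. So it is finite there, and tends to infinity as $s\downarrow2$. Fix $\eta_0\in S$, and define measures on the compact space $(\Hy\cup S)\times S$ by
\[
\nu^s_x=\frac1{Z(s)}\sum_{g\in\Gamma}e^{-sd(x,gx_0)}\,\delta_{(gx_0,\,\rho(g)\eta_0)}.
\]
They satisfy $\nu^s_{gx}=(g,\rho(g))_*\nu^s_x$. Let $\nu$ be a weak limit of the probability measures $\nu^s_{x_0}$ along a sequence $s\downarrow2$. It is carried by $S\times S$ because $Z(s)\to\infty$. The function $d(x,\cdot)-d(x_0,\cdot)$ extends continuously to $S$, with value $B_\theta(x)$ at $\theta$. So $\nu^s_x\to\nu_x$ along the same sequence, which gives the equivariance. The mass of $\nu_x$ is a harmonic function on the closed manifold $N$, so it is constantly one.

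The functions $a_\eta(x)=\nu_x(S\times\{\eta\})$ are harmonic too, and they satisfy $\sum_\eta a_\eta\le1$ and $a_{\rho(g)\eta}(gx)=a_\eta(x)$. Suppose that $c=\sup_{\eta,x}a_\eta(x)$ is positive. In this supremum we may restrict $x$ to a compact fundamental domain. There $a_\eta(x)$ is at most a fixed multiple of $a_\eta(x_0)$, so only finitely many of the $a_\eta$ ever exceed $c/2$. Hence the supremum is attained, and by the maximum principle some $a_\eta$ is identically $c$. The set of such $\eta$ is finite and $\rho(\Gamma)$-invariant, contradicting Claim~\ref{orbit}.

\medskip\noindent\emph{Proof of Claim~\ref{map}.}
For fixed $x$, consider the function $y\mapsto\int B_\eta(y)\,d\nu_x$ on $\Hy$. Because $\eta$ has no atoms under $\nu_x$, its Hessian is positive definite, and its slope along every geodesic ray tends to $1$. So it has a unique critical point $\varphi(x)$, determined by
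\begin{equation}\label{bary}
\int\nabla B_\eta(\varphi(x))\,e^{-2B_\theta(x)}\,d\nu=0.
\end{equation}
The map $\varphi$ is equivariant, and it is smooth by the implicit function theorem.

Write the unit vectors $u=\nabla B_\theta(x)$ and $v=\nabla B_\eta(\varphi(x))$ as columns in oriented orthonormal frames, and set
\[
U=\int uu^{T}d\nu_x,\qquad V=\int vv^{T}d\nu_x,\qquad L=\int vu^{T}d\nu_x.
\]
The matrices $U$ and $V$ are positive semidefinite with trace one. In particular $\det U\le1/27$, with equality only for $U=I/3$. Differentiating (\ref{bary}) gives
\[
(I-V)\,d\varphi=2L,
\]
where $I-V$ is the positive definite Hessian above. Next,
\[
\det L=\frac16\iiint\det(v_1,v_2,v_3)\det(u_1,u_2,u_3)\,d\nu_x^{\otimes3},
\]
and there are similar formulas for $\det U$ and $\det V$. So $(\det L)^2\le\det U\det V$ by the Cauchy--Schwarz inequality.

Let $e_1=1$, $e_2$ and $e_3$ be the elementary symmetric functions of the eigenvalues of $V$. The inequalities $e_1e_2\ge9e_3$ and $e_2^2\ge3e_1e_3$ give
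\[
\det(I-V)=e_2-e_3\ge\frac89e_2\ge\frac89\sqrt{3e_3}=8\sqrt{\det V/27}.
\]
When $\det V>0$, equality holds only for $V=I/3$. Altogether,
\[
|\det d\varphi|=\frac{8\,|\det L|}{\det(I-V)}\le\frac{8\sqrt{\det V/27}}{\det(I-V)}\le1.
\]
If $\det d\varphi=1$, then $\det V>0$ and $U=V=I/3$. In that case $d\varphi=3L$, and Cauchy--Schwarz shows that $L$ has operator norm at most $1/3$. A linear map with norm at most one and determinant one is an isometry. This proves the claim, and with it the theorem.
\end{proof}

\end{document}
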